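\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional energies with arbitrary weights]{On the Fabes--Kenig--Serapioni theorem for fractional energies with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

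\keywords{Weighted Gagliardo seminorm, degenerate nonlocal equation, H\"older continuity, Harnack inequality, non-doubling measure.}
\subjclass[2020]{Primary: 35R11, 35B65. Secondary: 35J70, 46E35.}

\begin{abstract}
We prove a fractional version of the regularity theorem of Fabes, Kenig and Serapioni which needs no Muckenhoupt, doubling or Poincar\'e condition. For every weight, and indeed for every Radon measure for which the problem is defined, the minimizers of the weighted Gagliardo seminorm are locally H\"older continuous. The exponent and the constant do not depend on the weight.

We also allow a bounded measurable coefficient in the energy. Solutions are then still locally bounded for every weight, and we characterize the weights for which they satisfy uniform H\"older estimates. The characterization is a growth condition on the measure of balls, and it implies the Harnack inequality.
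\end{abstract}

\maketitle

\section{Introduction: background and motivation}

Let $1<p<\infty$. For every Muckenhoupt weight $w\in A_p$ there are $q>p$ and $C>0$ such that
\begin{equation}\label{e.FKS}
\inf_{c\in\R}\left(\frac1{w(Q)}\int_Q|u-c|^q\,w\,dx\right)^{\frac1q}
\le C\,\ell(Q)\left(\frac1{w(Q)}\int_Q|\nabla u|^p\,w\,dx\right)^{\frac1p}
\end{equation}
for all cubes $Q\subset\R^n$ and all smooth functions $u$. Fabes, Kenig and Serapioni \cite{FKS} established this inequality in order to study degenerate elliptic equations. The following theorem is theirs when $p=2$. The general case is in \cite{HKM}.

\begin{lettertheorem}\label{t.A}
Let $w\in A_p$. The weak solutions of $\operatorname{div}(w|\nabla u|^{p-2}\nabla u)=0$ satisfy scale invariant H\"older estimates, and the non-negative ones satisfy the Harnack inequality. The constants depend only on $n$, $p$ and $[w]_{A_p}$.
\end{lettertheorem}

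Some condition on the weight is needed here. If $w=|x_1|^\beta$ with $\beta>p-1$, then the discontinuous function $\operatorname{sgn}x_1$ is locally a limit of Lipschitz functions whose energy tends to zero.

Now let $0<\delta<1$. Bourgain, Brezis and Mironescu \cite{BBM} proved the fractional Poincar\'e inequality
\begin{equation}\label{e.BBM}
\frac1{|Q|}\int_Q|u-u_Q|\,dx\le c_n(1-\delta)^{\frac1p}\ell(Q)^\delta
\left(\frac1{|Q|}\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx\right)^{\frac1p},
\end{equation}
where $u_Q$ is the mean of $u$ over $Q$. Hurri-Syrj\"anen, Mart\'inez-Perales, P\'erez and V\"ah\"akangas combined the features of \eqref{e.FKS} and \eqref{e.BBM} in one estimate.

\begin{lettertheorem}[{\cite[Theorem 2.3]{HMPV}}]\label{t.B}
Let $w\in A_1$, $\delta p<n$ and $q=\frac{np}{n-\delta p}$. There is $C=C(n,q,[w]_{A_1})$ such that, for every cube $Q$ and every $u\in L^1_{\rm loc}(\R^n)$,
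\[
\inf_{c\in\R}\left(\frac1{w(Q)}\int_Q|u-c|^q\,w\,dx\right)^{\frac1q}
\le C(1-\delta)^{\frac1p}\ell(Q)^\delta
\left(\frac1{w(Q)}\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,w(x)\,dx\right)^{\frac1p}.
\]
\end{lettertheorem}

This was extended to $A_p$ weights in \cite{MPW} and to pairs of weights in \cite{LW}. The energy behind these inequalities, which also appears in a tempered form in \cite{MRS}, is
\begin{equation}\label{e.energy}
\int_{\R^n}\int_{\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,w(x)\,dx .
\end{equation}
Its Euler--Lagrange equation is
\begin{equation}\label{e.EL}
\text{p.v.}\int_{\R^n}|u(x)-u(y)|^{p-2}\big(u(x)-u(y)\big)\frac{w(x)+w(y)}{|x-y|^{n+\delta p}}\,dy=0 .
\end{equation}
In this paper we look for the counterpart of Theorem \ref{t.A}. For which weights are the solutions of \eqref{e.EL} H\"older continuous?

When $w=1$, H\"older continuity holds even with measurable coefficients. This is due to Kassmann \cite{K} for $p=2$ and to Di Castro, Kuusi and Palatucci \cite{DKP2} in general; see also \cite{DKP1,Co}. The results for more general kernels in \cite{DK,CKW} assume a doubling reference measure, together with scale invariant bounds for the kernel and for the energy. The closest earlier work that we know is by Behn, Diening, Ok and Rolfes \cite{BDOR}. They prove H\"older and Harnack estimates for $w\in A_p$ and for a different kernel, comparable to $w(x)w(y)\,w(B_{x,y})^{-1}|x-y|^{-\delta p}$, where $B_{x,y}$ is a ball of radius about $|x-y|$ containing both points. Their estimates are stable as $\delta\to1$.

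We show that for \eqref{e.EL} the answer is: \emph{for every weight}. The weight may vanish on open sets, and $w\,dx$ may be replaced by a singular measure. The estimates depend only on $n$, $p$ and $\delta$. Thus, in the H\"older theory of \eqref{e.EL}, a condition on the weight is needed only in the Bourgain--Brezis--Mironescu limit. We also determine exactly which weights remain admissible when a measurable coefficient is inserted in \eqref{e.energy}.

We use the iteration of De Giorgi \cite{DG}, but its usual ingredients are missing. There is no Sobolev inequality in $L^q(w)$ with $q>p$, concentric balls may have incomparable measures, and the long-range part of the operator may be much larger than the local part at every small scale. Two observations replace them. First, the energy couples the weight with Lebesgue measure, and each of the two measures controls the level sets with respect to the other one. Second, a dominant long-range part is almost independent of the point and is increasing in the value of the solution, so that it reduces the oscillation by itself.

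\section{Statement of the main results}

Throughout, $n\ge1$, $1<p<\infty$ and $0<\delta<1$. We write
\[
N=n+\delta p,\qquad g(t)=|t|^{p-2}t,\qquad \jb x=1+|x|,\qquad B_r=B(0,r).
\]
We let $\mu$ be any non-zero Radon measure on $\R^n$ such that
\begin{equation}\label{e.mu}
\int_{\R^n}\jb x^{-N}\,d\mu(x)<\infty .
\end{equation}
Without \eqref{e.mu}, no non-zero smooth function with compact support has finite energy. We put $m=\mu+dx$. Functions are Borel, they are identified when they agree $m$-almost everywhere, and their suprema, infima and oscillations are essential ones with respect to $m$.

Let $a$ be a Borel function on $\R^n\times\R^n$ with $1\le a\le\Lambda$. It need not be symmetric. We set $K(x,y)=a(x,y)|x-y|^{-N}$ and
\[
\E(u,\phi)=\int_{\R^n}\int_{\R^n}g\big(u(x)-u(y)\big)\big(\phi(x)-\phi(y)\big)K(x,y)\,dy\,d\mu(x).
\]
Equation \eqref{e.EL} corresponds to $a=1$ and $d\mu=w\,dx$. Every symmetric kernel comparable to the one in \eqref{e.EL} is obtained, up to a constant factor, from a suitable $a$. For a ball $B$ let
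\[
E(u;B)=\int_B\int_B\frac{|u(x)-u(y)|^p}{|x-y|^N}\,dy\,d\mu(x).
\]

\begin{definition}
Let $\Omega\subset\R^n$ be open. We write $u\in V(\Omega)$ if $\int_{\R^n}|u|^{p-1}\jb x^{-N}dm<\infty$, and if $u\in L^p(B,m)$ and $E(u;B)<\infty$ for every ball $B\Subset\Omega$. Such a function is a subsolution in $\Omega$ if $\E(u,\phi)\le0$ for every non-negative $\phi\in V(\Omega)$ which vanishes outside a ball $B\Subset\Omega$. It is a supersolution if $-u$ is a subsolution, and a solution if it is both.
\end{definition}

The integral $\E(u,\phi)$ converges absolutely for these $u$ and $\phi$. Local minimizers of the energy are solutions.

The size of a solution will be measured by two averages. For $B=B(z,R)$ let $\chi_B^*(x)=\jb{(x-z)/R}^{-N}$ and $\M(B)=\int\chi_B^*\,d\mu$, and define
\[
T(u;B)=\left(\frac1{|B|}\int_{\R^n}|u|^{p-1}\chi_B^*\,dy+\frac1{\M(B)}\int_{\R^n}|u|^{p-1}\chi_B^*\,d\mu\right)^{\frac1{p-1}} .
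\]
Note that $T(u;B)\le C(n,p,\delta)\sup|u|$, whatever the measure is.

\subsection{The case of arbitrary weights}

Our main result covers $a=1$. More generally, it covers the coefficients for which there is $0<\gamma\le1$ such that
\begin{equation}\label{e.CZ}
|a(x,y)-a(x,y')|\le\Lambda\left(\frac{|y-y'|}{|x-y|}\right)^\gamma\qquad\text{whenever }|y-y'|\le\tfrac12|x-y| .
\end{equation}

\begin{theorem}\label{t.main}
Assume \eqref{e.CZ}. There are $\alpha\in(0,1)$ and $C>0$, depending only on $n,p,\delta,\Lambda$ and $\gamma$, with the following property. For every measure $\mu$ as above, every ball $B=B(z,R)$ and every solution $u$ in $2B$,
\begin{equation}\label{e.holder}
\osc_{B(z,r)}u\le C\left(\frac rR\right)^\alpha T(u;B),\qquad 0<r\le R .
\end{equation}
In particular, every solution in an open set has a locally $\alpha$-H\"older continuous representative.
\end{theorem}

Letting $R\to\infty$ gives a Liouville theorem for all weights.

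\begin{corollary}
Assume \eqref{e.CZ}. For every measure $\mu$ as above, the bounded solutions in $\R^n$ are constant.
\end{corollary}

\begin{remark}\label{r.delta}
Even for $a=1$, the constants $\alpha$ and $C$ cannot both be chosen independently of $\mu$ and of $\delta\in[\frac12,1)$. We deduce this from \eqref{e.BBM} in Section \ref{s.examples}. We do not determine the best exponent, nor the weights for which the estimate is uniform as $\delta\to1$.
\end{remark}

\subsection{Measurable coefficients}

From now on $a$ is only measurable, unless \eqref{e.CZ} is mentioned. Local boundedness still holds for all weights. The Harnack inequality on a ball $B$ depends on the weight only through the number
\[
\Theta(B)=\frac{\M(B)}{\mu(B)}\in[2^{-N},\infty].
\]

\begin{theorem}\label{t.harnack}
There is $C=C(n,p,\delta,\Lambda)$ such that the following holds for every $\mu$ and every ball $B$.

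a) If $u$ is a subsolution in $2B$, then $\sup_Bu\le C\,T(u_+;B)$.

b) If $\mu(B)>0$ and $u$ is a supersolution in $2B$ which is non-negative in $\R^n$, then
\[
T(u;B)\le C\,\Theta(B)^{\frac2{p-1}}\inf_Bu .
\]
Hence, if $u$ is also a solution, $\sup_Bu\le C^2\,\Theta(B)^{\frac2{p-1}}\inf_Bu$.
\end{theorem}

\begin{remark}\label{r.harnack}
The Harnack constant is not bounded independently of $\Theta(B)$, even for $a=1$. See Section \ref{s.examples}.
\end{remark}

The next result identifies the weights which play the role of the $A_p$ class for measurable coefficients.

\begin{theorem}\label{t.char}
Assume that $\mu$ has no atoms. The following conditions are equivalent.
\begin{itemize}
\item[(A)] There are $C,\varepsilon>0$ such that $\mu(\lambda B)\le C\lambda^{n+\delta p-\varepsilon}\mu(B)$ for all balls $B$ and all $\lambda\ge1$.
\item[(B)] $\Theta:=\sup_B\Theta(B)<\infty$.
\item[(C)] For every $\Lambda$ there are $C,\alpha>0$ such that \eqref{e.holder} holds for all Borel coefficients $1\le a\le\Lambda$, all balls $B$ and all solutions in $2B$.
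\end{itemize}
In {\rm(C)} the constants depend only on $n,p,\delta,\Lambda$ and $\Theta$. Under these conditions the Harnack inequality holds with the same constant on all balls.
\end{theorem}

Atoms are excluded only in the proof that (C) implies (B). Condition (A) holds for $w\in A_r$ if $1\le r<1+\delta p/n$, and so for all the weights in Theorem \ref{t.B}. For $w=|x|^\beta$ it means that $-n<\beta<\delta p$. Conditions of the form (B) go back to \cite{HMW}.

\section{Preliminaries and known results}

The letters $c$ and $C$ denote positive constants which depend only on $n,p,\delta,\Lambda$, and on $\gamma$ when \eqref{e.CZ} is assumed. We call such constants structural.

\subsection{Normalizations}

Let $u$ be a subsolution and let $c_1,\rho>0$. Then $c_1u(z+\rho\,\cdot)+c_2$ is a subsolution for the coefficient $a(z+\rho\,\cdot,z+\rho\,\cdot)$ and for any positive multiple of the image of $\mu$ under $x\mapsto(x-z)/\rho$. Condition \eqref{e.CZ} is preserved. The quantities $T$ and $\Theta$ are unchanged by this change of variables and by multiplication of $\mu$ by a constant. We can therefore always move a ball to $B_1$ and normalize one quantity involving $\mu$.

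\subsection{Existence of solutions}

For a ball $B$ let
\[
J_B(u)=\iint_{\{x\in B\ \text{or}\ y\in B\}}|u(x)-u(y)|^pK(x,y)\,dy\,d\mu(x).
\]

\begin{lemma}\label{l.exist}
If $|f|\le1$ and $J_B(f)<\infty$, there is a solution $u$ in $B$ such that $u=f$ outside $B$, $|u|\le1$ and $J_B(u)\le J_B(f)$.
\end{lemma}

\begin{proof}
The functions with $|u|\le1$ and $u=f$ outside $B$ form a bounded closed convex subset of $L^p(B,m)$. On this set $J_B$ is convex, and it is lower semicontinuous by Fatou's lemma. So it has a minimizer $u$. Truncation at $\pm1$ does not increase $J_B$. Hence $J_B(u)\le J_B(u+t\phi)$ for all test functions $\phi$ and all $t\in\R$, and we differentiate at $t=0$.
\end{proof}

\subsection{A Poincar\'e inequality for all measures}

The following inequality replaces Theorem \ref{t.B}. It holds for all $\mu$ because the gain is expressed by the Lebesgue measure of the support. The pointwise bound in its proof is a local form of an estimate of Savin and Valdinoci \cite{SV}.

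\begin{lemma}\label{l.FK}
Let $B$ be a ball and let $0<\kappa\le|B|/2$. If $|\{y\in B:v(y)\ne0\}|\le\kappa$, then
\[
\int_B|v|^p\,d\mu\le C\kappa^{\frac{\delta p}n}E(v;B).
\]
\end{lemma}

\begin{proof}
Given $x\in B$, choose $\rho\le\operatorname{diam}B$ with $|B\cap B(x,\rho)|=2\kappa$. This intersection contains a ball of radius $\rho/2$, so $\rho\le C\kappa^{1/n}$. Moreover $v$ vanishes on a part of it of measure at least $\kappa$. Thus
\[
\int_B\frac{|v(x)-v(y)|^p}{|x-y|^N}\,dy\ge|v(x)|^p\kappa\rho^{-N}\ge c\,\kappa^{-\frac{\delta p}n}|v(x)|^p .
\]
Now integrate with respect to $\mu$.
\end{proof}

\subsection{The growth condition}

\begin{lemma}\label{l.growth}
Conditions {\rm(A)} and {\rm(B)} of Theorem \ref{t.char} are equivalent. If they hold and $\varepsilon=N2^{-N-1}/\Theta$, then $s\mapsto s^{\varepsilon-N}\M(B(z,s))$ is non-increasing for every $z$.
\end{lemma}

\begin{proof}
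Summing over dyadic annuli shows that (A) implies (B). Assume (B), take $z=0$, and let $\psi(s)=s^{-N}\M(B_s)=\int(s+|x|)^{-N}d\mu$. Then
\[
-s\psi'(s)=N\int\frac{s\,d\mu}{(s+|x|)^{N+1}}\ge N2^{-N-1}s^{-N}\mu(B_s)\ge\varepsilon\psi(s).
\]
So $s^\varepsilon\psi(s)$ is non-increasing. Finally, $\mu(\lambda B)\le2^N\M(\lambda B)\le2^N\lambda^{N-\varepsilon}\Theta\,\mu(B)$.
\end{proof}

\section{De Giorgi iteration with two measures}

In this section $u$ is a subsolution in $B_2$, unless stated otherwise. For $t\in\R$ and $y\in B_{3/2}$ we define
\begin{align*}
F(y,t)&=\int_{\R^n\setminus B_2}g\big(t-u(x)\big)K(x,y)\,d\mu(x),\\
S(t)&=\inf_{y\in B_{3/2}}F(y,t)+\tfrac12\,4^{-N}\int_{B_2}(t-u)_+^{p-1}\,d\mu,\\
G(t)&=\int_{\R^n}(t-u)_+^{p-1}\jb y^{-N}dy,\qquad H(t)=\int_{\R^n}(u-t)_+^{p-1}\jb y^{-N}dy .
\end{align*}
The functions $F(y,\cdot)$, $S$ and $G$ are non-decreasing, and $H$ is non-increasing. One may think of $S(t)$ as the force with which the measure $\mu$ pulls down the values of $u$ above the level $t$. It can be negative. Since $K(x,y)$ is comparable to $\jb x^{-N}$ in the definition of $F$, we have
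\begin{equation}\label{e.S}
S(t)\ge c\int_{\R^n}(t-u)_+^{p-1}\jb x^{-N}d\mu-C\int_{\R^n}(u-t)_+^{p-1}\jb x^{-N}d\mu .
\end{equation}

\subsection{A Caccioppoli inequality}

As in \cite{CCV,Co}, we keep the positive terms produced by pairs of points on opposite sides of the level. Here there are two such terms, one for each measure. We also use a high power of the cut-off function. This makes every error term a multiple of a $\mu$-integral, apart from one which can be compared with $S(t)$.

\begin{lemma}\label{l.cacc}
Let $t\in\R$, $v=(u-t)_+$ and $1\le r<R\le\frac32$. Put $\rho=\frac{r+R}2$, $\ell=\frac2{R-r}$ and $q=N+p$. Let $0\le\zeta\le1$ be $\ell$-Lipschitz, equal to $1$ in $B_r$ and to $0$ outside $B_\rho$. Then
\begin{multline}\label{e.cacc}
\tfrac12E(v;B_r)+c\,G(t)\int_{B_r}v\,d\mu+\big(S(t)-U\big)\int\zeta^qv\,dy\\
\le C\ell^q\left(\int_{B_R}v^p\,d\mu+H(t)\int_{B_R}v\,d\mu+\int_{B_R}v\,dy\int_{B_R}v^{p-1}\,d\mu\right),
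\end{multline}
where
\[
U=\Lambda\int_{B_2\setminus B_R}v(x)^{p-1}(|x|-\rho)^{-N}d\mu(x).
\]
\end{lemma}

\begin{proof}
Let $\eta=\zeta^q$ and $\phi=\eta v$. Since $|\phi(x)-\phi(y)|\le|u(x)-u(y)|+C\ell\,v(x)|x-y|$, and since $p-N>-n$, the function $\phi$ is a test function. We estimate $P=g(u(x)-u(y))(\phi(x)-\phi(y))$ from below. As $u>t$ wherever $\phi>0$,
\begin{equation}\label{e.far}
P\ge g\big(t-u(x)\big)\phi(y)\quad\text{if }x\notin B_R,\qquad
P\ge g\big(t-u(y)\big)\phi(x)\quad\text{if }y\notin B_R .
\end{equation}
For $x,y\in B_R$ we claim that
\begin{equation}\label{e.near}
\begin{split}
P\ge{}&\tfrac12\min\{\eta(x),\eta(y)\}\,|v(x)-v(y)|^p
+\tfrac12\phi(x)\big(t-u(y)\big)_+^{p-1}+\tfrac12\phi(y)\big(t-u(x)\big)_+^{p-1}\\
&-C\ell^p|x-y|^pv(x)^p-C\ell^N|x-y|^N\big(v(x)v(y)^{p-1}+v(y)v(x)^{p-1}\big).
\end{split}
\end{equation}
Call the two points $\xi$ and $\xi'$, with $u(\xi)\ge u(\xi')$, and let $d=v(\xi)-v(\xi')$. We may assume that $v(\xi)>0$. If $v(\xi')=0$, then
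\[
P=\big(d+(t-u(\xi'))_+\big)^{p-1}\phi(\xi)\ge\tfrac12\eta(\xi)d^p+\tfrac12\phi(\xi)\big(t-u(\xi')\big)_+^{p-1},
\]
which gives \eqref{e.near}. If $v(\xi')>0$, then the second and third terms on the right of \eqref{e.near} vanish, and
\[
P=\eta(\xi)d^p-\big(\eta(\xi')-\eta(\xi)\big)v(\xi')d^{p-1}.
\]
Suppose first that $\zeta(\xi')\le2\zeta(\xi)$. Then $\eta(\xi')-\eta(\xi)\le C\ell|x-y|\zeta(\xi)^{q-1}$. Young's inequality and $q\ge p$ give
\[
P\ge\tfrac12\eta(\xi)d^p-C\ell^p|x-y|^pv(\xi')^p,
\]
and $v(\xi')\le v(x)$. Suppose next that $\zeta(\xi')>2\zeta(\xi)$. Then $\zeta(\xi')\le2\ell|x-y|$, so $\eta(\xi')\le(2\ell|x-y|)^N$ and
\[
P\ge\eta(\xi)d^p-(2\ell|x-y|)^Nv(\xi')v(\xi)^{p-1}.
\]
This proves \eqref{e.near}.

We multiply \eqref{e.far} and \eqref{e.near} by $K$, integrate, and use $\E(u,\phi)\le0$. The first inequality in \eqref{e.far} and the third term of \eqref{e.near} contribute the integral of $\phi(y)$ against
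\[
F(y,t)+\int_{B_2\setminus B_R}\big((t-u)_+^{p-1}-v^{p-1}\big)K\,d\mu+\tfrac12\int_{B_R}(t-u)_+^{p-1}K\,d\mu .
\]
For $y\in B_\rho$ this is at least $S(t)-U$, because $K\ge4^{-N}$ on $B_2\times B_2$. For $x\in B_\rho$ we have $K\ge c\jb y^{-N}$ for all $y$, and $K\le C\ell^N\jb y^{-N}$ for $y\notin B_R$. Hence the second inequality in \eqref{e.far} and the second term of \eqref{e.near} contribute at least $(c\,G(t)-C\ell^NH(t))\int\phi\,d\mu$. The first term of \eqref{e.near} contributes at least $\frac12E(v;B_r)$. The two negative terms of \eqref{e.near} are controlled by the right-hand side of \eqref{e.cacc}, because $\int_{B_R}|x-y|^{p-N}dy\le C$ and $\int_{B_R}v^{p-1}dy\le CH(t)$.
\end{proof}

The choice $r=1$, $R=\frac32$ gives the following consequence.

\begin{corollary}\label{c.cacc}
Let $A\ge1$ and $k,D>0$. Assume that $(u-t)_+\le k$ in $B_2$, $\mu(B_2)\le D$, $H(t)\le Ak^{p-1}$ and $S(t)\ge-Ak^{p-1}D$. Then
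\[
G(t)\int_{B_1}(u-t)_+\,d\mu\le CAk^pD .
\]
\end{corollary}

\subsection{The iteration}

The next lemma is the main tool of the paper. The term $S(t)$ makes the Lebesgue measure of the level sets small, and Lemma \ref{l.FK} turns this into a gain for $\mu$.

\begin{lemma}\label{l.DG}
For every $A\ge1$ there is $\varepsilon_A>0$, depending only on $A,n,p,\delta,\Lambda$, with the following property. Let $t\in\R$ and $h>0$ satisfy $S(t)>0$ and
\[
H(t)\le Ah^{p-1},\qquad\int_{B_2}(u-t)_+^p\,dy\le Ah^p,\qquad\int_{B_2}(u-t)_+^p\,d\mu\le\varepsilon_A\,h\,S(t).
\]
Then $u\le t+h$ in $B_1$.
\end{lemma}

\begin{proof}
We normalize so that $t=0$, $h=1$ and $S(0)=1$, and write $\varepsilon=\varepsilon_A$. For $j\ge0$ let
\[
t_j=1-2^{-j-1},\qquad r_j=1+2^{-j-1},\qquad B^j=B_{r_j},\qquad v_j=(u-t_j)_+,\qquad X_j=\int_{B^j}v_j^p\,d\mu .
\]
We apply Lemma \ref{l.cacc} at the level $t_{j+1}$ with $R=r_j$ and $r=r_{j+1}$. Denote the corresponding $\rho$ and $U$ by $\rho_j$ and $U_j$. Below, $b\ge2$ is a sufficiently large constant which depends only on $A$ and on the structural constants.

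Where $v_{j+1}>0$ we have $v_j\ge2^{-j-2}$, and hence
\begin{equation}\label{e.levels}
v_{j+1}+v_{j+1}^{p-1}\le C^{j+1}v_j^p .
\end{equation}
If $0\le i<j$ and $x\in B^i\setminus B^{i+1}$, then $|x|-\rho_j\ge2^{-i-4}$ and $v_{j+1}\le v_{i+1}$. If $x\in B_2\setminus B^0$, then $|x|-\rho_j\ge\frac18$ and $v_{j+1}^{p-1}\le2u_+^p$. Therefore
\begin{equation}\label{e.U}
U_j\le b\varepsilon+\sum_{i<j}b^{i+1}X_i .
\end{equation}
We also have $H(t_{j+1})\le A$, $\int_{B_2}v_{j+1}\,dy\le|B_2|+A$ and $S(t_{j+1})\ge1$. Let $Z_j=\{y\in B^{j+1}:u(y)>t_{j+2}\}$, so that $|Z_j|\le2^{j+3}\int_{B^{j+1}}v_{j+1}\,dy$. By \eqref{e.cacc} and \eqref{e.levels},
\begin{equation}\label{e.step}
E(v_{j+1};B^{j+1})+|Z_j|\le b^{j+1}X_j\qquad\text{whenever }U_j\le\tfrac12 .
\end{equation}

Put $\beta=\delta p/n$, and fix $\vartheta\in(0,1)$ with $b\vartheta\le\frac12$ and $b^{1+\beta}\vartheta^\beta\le1$. We show that
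\[
X_j\le x_j:=\varepsilon\vartheta^{j-1}\qquad\text{for all }j,
\]
provided that $\varepsilon$ is small. This is clear for $j=0,1$. Suppose that it holds for all indices up to $j$. By \eqref{e.U}, $U_j\le(b+2b/\vartheta)\varepsilon\le\frac12$. So \eqref{e.step} applies, and $|Z_j|\le b^{j+1}x_j\le b\varepsilon/\vartheta\le|B_1|/2$. We use Lemma \ref{l.FK} for $v_{j+2}$ on $B^{j+1}$. Since $E(v_{j+2};B^{j+1})\le E(v_{j+1};B^{j+1})$, it gives
\[
X_{j+2}\le C\big(b^{j+1}x_j\big)^{1+\beta}
=C\varepsilon^\beta b^{1+\beta}\vartheta^{-2-\beta}\big(b^{1+\beta}\vartheta^\beta\big)^j\,x_{j+2}\le x_{j+2}.
\]
All the requirements on $\varepsilon$ are independent of $j$, so the induction closes. Thus $X_j\to0$ and $|Z_j|\to0$. The set $\{u>1\}\cap B_1$ is therefore null for $\mu$ and for Lebesgue measure.
\end{proof}

\subsection{Proof of Theorem \ref{t.harnack}}

We may take $B=B_1$ and $\M(B_1)=1$, so that $\jb x^{-N}d\mu$ is a probability measure.

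a) Let $T=T(u_+;B_1)$. If $t>C_0T$ with a large structural $C_0$, then $\{u\le t/2\}$ has probability at least $\frac12$. Enlarging $C_0$, we get $S(t)\ge ct^{p-1}$ from \eqref{e.S}, and also $H(t)\le t^{p-1}$. Lemma \ref{l.DG} with $h=t$ and $A=1$ yields
\[
\sup_{B_1}u\le C\big(T+\|u_+\|_{L^p(B_2,m)}\big).
\]
Applied to smaller balls, this shows that $u_+$ is locally bounded in $B_2$. We also have $\|u_+\|^p_{L^p(B_2,m)}\le CT^{p-1}\sup_{B_2}u_+$. By Young's inequality and rescaling, for every $\varepsilon>0$ and every ball $B'$ with $2B'\Subset B_2$,
\begin{equation}\label{e.absorb}
\sup_{B'}u_+\le\varepsilon\sup_{2B'}u_++C_\varepsilon T(u_+;B').
\end{equation}
If $z\in B_2$ and $\rho\le1$, then $c\jb x^{-N}\le(\rho+|x-z|)^{-N}\le C\rho^{-N}\jb x^{-N}$. Hence $T(u_+;B(z,\rho))\le C\rho^{-\nu}T$, where $\nu=N/(p-1)$. Consider the finite number
\[
W=\sup_{0<s<3/2}\big(\tfrac32-s\big)^\nu\sup_{B_s}u_+ .
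\]
Covering $B_s$ by balls of radius $\frac14(\frac32-s)$ with centres in $B_s$, we obtain $W\le2^\nu\varepsilon W+C\,C_\varepsilon T$ from \eqref{e.absorb}. The choice $\varepsilon=2^{-\nu-1}$ proves part a).

b) Let $I=\int u^{p-1}\jb x^{-N}d\mu$. Here $S$, $G$ and $H$ refer to the subsolution $-u$. For $t>0$ we have $(t-u)_+\le t$, and so
\[
H(-t)\le Ct^{p-1},\qquad S(-t)\ge cI-Ct^{p-1}.
\]
If $I>0$, we take $t^{p-1}$ to be a small structural multiple of $I$. Lemma \ref{l.DG}, at the level $-t$ and with $h=t/2$, gives $u\ge t/2$ in $B_1$. Thus
\begin{equation}\label{e.I}
I\le C\big(\inf_{B_1}u\big)^{p-1}.
\end{equation}

Next write $\Theta=\Theta(B_1)=1/\mu(B_1)$, and take any $t>0$ with $t^{p-1}\ge2^{N+1}\Theta I$. By Chebyshev's inequality, $u<t$ on a subset of $B_1$ of $\mu$-measure at least $\mu(B_1)/2$. Corollary \ref{c.cacc}, at the level $-2t$ and with $k=2t$, $D=3^N$, gives
\[
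t\,\mu(B_1)\int(u-2t)_+^{p-1}\jb y^{-N}dy\le Ct^p .
\]
Hence $\int u^{p-1}\jb y^{-N}dy\le C\Theta t^{p-1}$. Taking the infimum over $t$, we bound this integral by $C\Theta^2I$. Together with \eqref{e.I}, this proves part b).
\qed

\subsection{Lowering the supremum}

We isolate the two mechanisms which will reduce the oscillation.

\begin{lemma}\label{l.lower}
For every $\sigma\in(0,1)$ there is $\theta=\theta(\sigma)\in(0,\frac18)$, depending also on $n,p,\delta,\Lambda$, with the following property. Let $u\le1$ in $B_2$, let $H(1)\le\theta^{p-1}$, and let $D>0$ satisfy $\mu(B_2)\le D$. Assume that one of the following conditions holds for all $y\in B_{3/2}$ and all $k\in[\theta,\frac14]$:
\begin{itemize}
\item[(i)] $F(y,1-k)\ge(\sigma-\sigma^{-1}k^{p-1})D$;
\item[(ii)] $F(y,1-k)\ge-\sigma^{-1}k^{p-1}D$, and moreover $\mu(B_1)\ge\sigma D$ and $|B_1\cap\{u\le\frac12\}|\ge\frac12|B_1|$.
\end{itemize}
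Then $u\le1-\theta$ in $B_1$.
\end{lemma}

\begin{proof}
Normalize $D=1$. For $k\ge\theta$ we have $(u-1+2k)_+\le2k$ in $B_2$ and $H(1-2k)\le Ck^{p-1}$. By Lemma \ref{l.DG} with $t=1-2\theta$ and $h=\theta$, it suffices to prove that
\begin{equation}\label{e.goal}
S(1-2\theta)\ge C_0\theta^{p-1}
\end{equation}
for a certain structural constant $C_0$. In case (i) this holds when $\theta$ is small in terms of $\sigma$.

In case (ii) let $\theta\le k\le\frac18$. Then $G(1-2k)\ge c$, so Corollary \ref{c.cacc} at the level $1-2k$ yields
\[
k\,\mu\big(B_1\cap\{u>1-k\}\big)\le C\sigma^{-1}k^p .
\]
Fix $k\le\frac18$, depending on $\sigma$, such that $C\sigma^{-1}k^{p-1}\le\sigma/2$. For $\theta\le k/4$ we then have $\mu(B_1\cap\{u\le1-k\})\ge\sigma/2$, and so
\[
S(1-2\theta)\ge c\,\sigma k^{p-1}-\sigma^{-1}(2\theta)^{p-1}.
\]
Again \eqref{e.goal} holds when $\theta$ is small in terms of $\sigma$.
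\end{proof}

\section{Decay of the oscillation}

\subsection{One step for an arbitrary measure}

In this subsection we assume \eqref{e.CZ}. Let $L\ge8$ and $0<\kappa\le1$. We say that $u$ is \emph{$\kappa$-normalized} if it is a solution in $B_L$, if $0\le u\le1$ in $B_L$, and if for some $R\ge L$
\begin{gather}
\int\dist(u(y),[0,1])^{p-1}\jb y^{-N}dy\le\kappa,\label{e.N1}\\
1+|u(x)|\le2|x|^{\gamma/2}\qquad\text{for }L\le|x|<R,\label{e.N2}\\
\int_{|x|\ge R}(1+|u|)^{p-1}|x|^{-N-\gamma}d\mu\le\kappa\int(1+|u|)^{p-2}\jb x^{-N}d\mu .\label{e.N3}
\end{gather}
For such a function we put
\[
F_L(y,t)=\int_{|x|\ge L}g\big(t-u(x)\big)K(x,y)\,d\mu(x),\qquad
\tau=\int_{|x|\ge L}(1+|u|)^{p-2}|x|^{-N}d\mu,\qquad D=\mu(B_L),
\]
and
\[
f_+=\inf_{y\in B_{3/2}}F_L\big(y,\tfrac34\big),\qquad f_-=\sup_{y\in B_{3/2}}F_L\big(y,\tfrac14\big).
\]
The following lemma says that the growth of $F_L$ in $t$ dominates its variation in $y$, however large the distant mass is. This is the only place where \eqref{e.CZ} is used.

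\begin{lemma}\label{l.gap}
There are structural constants $L\ge8$ and $\kappa_0,c_1,C_1>0$ such that every $\kappa$-normalized $u$ with $\kappa\le\kappa_0$ satisfies
\begin{equation}\label{e.gap}
f_+-f_-\ge c_1\tau-C_1\kappa D .
\end{equation}
\end{lemma}

\begin{proof}
For all real $s$,
\[
g\big(\tfrac34-s\big)-g\big(\tfrac14-s\big)=(p-1)\int_{1/4}^{3/4}|t-s|^{p-2}dt\ge c(1+|s|)^{p-2}.
\]
Hence $F_L(0,\frac34)-F_L(0,\frac14)\ge c\tau$. By \eqref{e.CZ}, $|K(x,y)-K(x,0)|\le C|x|^{-N-\gamma}$ for $|x|\ge L$ and $y\in B_{3/2}$. So, for $0\le t\le1$,
\[
|F_L(y,t)-F_L(0,t)|\le C\int_{|x|\ge L}(1+|u|)^{p-1}|x|^{-N-\gamma}d\mu
\le CL^{-\gamma/2}\tau+C\kappa(\tau+D).
\]
In the last step we used \eqref{e.N2} for $|x|<R$ and \eqref{e.N3} for $|x|\ge R$. None of these constants depends on $L$. We choose $L$ large and $\kappa_0$ small.
\end{proof}

We keep this value of $L$. If the distant mass has no effect at one scale, then the measure must be doubling at the next larger scale. For this reason we look at two scales together.

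\begin{lemma}\label{l.onestep}
There are structural constants $\kappa,\theta>0$ such that, if both $u$ and $u(L\,\cdot)$ are $\kappa$-normalized for their respective measures, then $\osc_{B_1}u\le1-\theta$.
\end{lemma}

\begin{proof}
Consider any $\kappa$-normalized function. Let $C_2=2^N\Lambda$. Since $0\le u\le1$ in $B_L\setminus B_2$, for $0<k\le\frac14$ and $y\in B_{3/2}$ we have
\begin{equation}\label{e.two}
F(y,1-k)\ge f_+-C_2k^{p-1}D,\qquad\widetilde F(y,1-k)\ge-f_--C_2k^{p-1}D,
\end{equation}
where $\widetilde F$ is the function $F$ associated with $1-u$. By \eqref{e.N1}, $H(1)\le\kappa$ both for $u$ and for $1-u$.

Given $0<\varepsilon\le1$, let $\theta_\varepsilon=\theta(\varepsilon/C_2)$ be as in Lemma \ref{l.lower}. If $\kappa\le\theta_\varepsilon^{p-1}$, then
\begin{equation}\label{e.alt}
\text{either}\quad\osc_{B_1}u\le1-\theta_\varepsilon\quad\text{or}\quad\max\{f_+,-f_-\}\le\varepsilon D .
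\end{equation}
Indeed, if the second statement fails, then \eqref{e.two} shows that $u$ or $1-u$ satisfies condition (i) of Lemma \ref{l.lower}, with $D$ replaced by the larger number $\varepsilon^{-1}\max\{f_+,-f_-\}$.

We first apply \eqref{e.alt} to $u$ with $\varepsilon=1$. We may assume that the second alternative holds. By \eqref{e.gap}, $\tau\le C\mu(B_L)$. In particular $\mu(B_L)>0$, since $\mu\ne0$. As $0\le u\le1$ in $B_{L^2}$, we have $\mu(B_{L^2}\setminus B_L)\le2L^{2N}\tau$. Consequently
\begin{equation}\label{e.doubling}
\mu(B_L)\ge\sigma\mu(B_{L^2})
\end{equation}
for a structural constant $\sigma\le(C_2+1)^{-1}$.

Let $\theta_*=\theta(\sigma)$ and $\varepsilon=\frac12\theta_*^{p-1}$. We require
\[
\kappa\le\min\big\{\kappa_0,\ \theta_1^{p-1},\ \theta_\varepsilon^{p-1},\ \theta_*^{p-1},\ \varepsilon/C_1\big\}.
\]
Now we pass to $u(L\,\cdot)$, and use the same letters for its measure and for the associated quantities. Then \eqref{e.doubling} reads $\mu(B_1)\ge\sigma D>0$. We apply \eqref{e.alt} with the new $\varepsilon$, and may again assume that the second alternative holds. By \eqref{e.gap},
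\[
\min\{f_+,-f_-\}\ge-\varepsilon D-C_1\kappa D\ge-\theta_*^{p-1}D .
\]
So, for $k\in[\theta_*,\frac14]$, both right-hand sides in \eqref{e.two} are at least $-\sigma^{-1}k^{p-1}D$. One of the functions $u(L\,\cdot)$ and $1-u(L\,\cdot)$ is at most $\frac12$ on half of $B_1$, and this one satisfies condition (ii) of Lemma \ref{l.lower}. Therefore $\osc_{B_L}u\le1-\theta_*$. The lemma follows with $\theta=\min\{\theta_1,\theta_\varepsilon,\theta_*\}$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{s.iteration}

By Theorem \ref{t.harnack} a), applied to $u$ and $-u$, we may normalize so that
\[
B=B_1,\qquad\M(B_1)=1,\qquad T(u;B_1)\le1,\qquad|u|\le\tfrac12\ \text{ in }B_1 .
\]
Let $L$, $\kappa$ and $\theta$ be as in Lemma \ref{l.onestep}. With small structural constants $\alpha,r_0\in(0,1)$, to be chosen, put
\[
r_j=r_0L^{-2j},\qquad\omega_j=L^{-2\alpha j}.
\]
We construct closed intervals $I_0\supset I_1\supset\cdots$ such that $I_j$ has length $\omega_j$ and $u\in I_j$ in $B_{r_j}$. This implies \eqref{e.holder}. We start with $I_0=[-\frac12,\frac12]$, which contains the values of $u$ in all of $B_1$.

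Suppose that $I_0,\dots,I_j$ have been found. For $s\in\{r_{j+1},Lr_{j+1}\}$ let
\[
u_s(x)=\frac{u(sx)-\min I_j}{\omega_j},
\]
and let $\mu_s$ be the image of $\mu$ under $x\mapsto x/s$. Then $0\le u_s\le1$ in $B_L$, and
\begin{align}
\dist(u_s(x),[0,1])&\le|x|^{2\alpha}-1&&\text{if }1\le|x|<1/s,\label{e.inner}\\
1+|u_s(x)|&\le2\omega_j^{-1}\big(1+|u(sx)|\big)&&\text{for all }x.\label{e.outer}
\end{align}
Let us check \eqref{e.inner}, first for $s=r_{j+1}$. If $L^{2i}\le|x|<L^{2i+2}$ and $|x|<1/s$, then $u(sx)\in I_{(j-i)_+}$. This interval contains $I_j$ and has length at most $|x|^\alpha\omega_j$, so the distance is at most $|x|^\alpha-1$. For $s=Lr_{j+1}$ the distance is then at most $(L|x|)^\alpha-1$. This suffices when $|x|\ge L$, and the distance is zero when $|x|<L$.

We claim that $u_s$ is $\kappa$-normalized, with $R=1/s$. If $\alpha\le\gamma/4$, then \eqref{e.N2} follows from \eqref{e.inner}. By \eqref{e.inner} and \eqref{e.outer}, the integral in \eqref{e.N1} is at most
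\[
\int_{|y|\ge1}\big(|y|^{2\alpha}-1\big)^{p-1}\jb y^{-N}dy+C\omega_j^{1-p}s^{\delta p}.
\]
The first term tends to zero with $\alpha$. The second one is at most $Cr_0^{\delta p}$ if $\alpha(p-1)\le\delta p$, because $s\le r_j$. So \eqref{e.N1} holds when $\alpha$ and $r_0$ are small.

By \eqref{e.outer}, the left-hand side of \eqref{e.N3} is at most $Cs^{N+\gamma}\omega_j^{1-p}$. The set where $|u|\le2^{1/(p-1)}$ has measure at least $\frac12$ for the probability $\jb x^{-N}d\mu$. On that set $1\le1+|u_s(x/s)|\le C/\omega_j$, and hence $(1+|u_s(x/s)|)^{p-2}\ge c\,\omega_j$, for every $p>1$. Thus
\[
\int(1+|u_s|)^{p-2}\jb x^{-N}d\mu_s
=s^N\int\frac{(1+|u_s(x/s)|)^{p-2}}{(s+|x|)^N}\,d\mu\ge c\,s^N\omega_j .
\]
The ratio of the two integrals in \eqref{e.N3} is therefore at most $Cs^\gamma\omega_j^{-p}$. This is at most $Cr_0^\gamma$ if $\alpha p\le\gamma$. So \eqref{e.N3} holds when $r_0$ is small, and the claim is proved.

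Lemma \ref{l.onestep} now gives $\osc_{B_{r_{j+1}}}u\le(1-\theta)\omega_j$. We finally require $L^{-2\alpha}\ge1-\theta$, and then $I_{j+1}$ can be chosen. This proves \eqref{e.holder}.

For fixed $R$, the quantity $T(u;B(z,R))$ is locally bounded in $z$. So the essential ranges of $u$ on the balls $B(z,r)$ shrink, as $r\to0$, to a value which is locally $\alpha$-H\"older continuous in $z$. This function agrees with $u$ almost everywhere with respect to $m$.
\qed

\subsection{Proof of Theorem \ref{t.char}}

By Lemma \ref{l.growth}, conditions (A) and (B) are equivalent. By Theorem \ref{t.harnack}, (B) implies the uniform Harnack inequality.

\smallskip
\emph{(B) implies (C).} Here the constants may depend on $\Theta$. Let $u$ be a solution in $B_2$, with $0\le u\le1$ there. Assume \eqref{e.N1} and
\begin{equation}\label{e.N4}
\int\dist(u,[0,1])^{p-1}\jb x^{-N}d\mu\le\kappa\,\M(B_1).
\end{equation}
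With $D=3^N\M(B_1)$ we have $\mu(B_2)\le D\le3^N\Theta\,\mu(B_1)$. Moreover $F(y,1-k)\ge-C(k^{p-1}+\kappa)D$, both for $u$ and for $1-u$. Fix a small $\sigma$ depending on $\Theta$, and let $\theta=\theta(\sigma)$ and $\kappa=\theta^{p-1}$. Then one of the two functions satisfies condition (ii) of Lemma \ref{l.lower}, and so $\osc_{B_1}u\le1-\theta$.

We repeat the iteration of Section \ref{s.iteration} with $L=2$ and $s=r_{j+1}$, using this statement in place of Lemma \ref{l.onestep}. Only \eqref{e.N4} remains to be checked for $u_s$ and $\mu_s$. Let $\varepsilon$ be as in Lemma \ref{l.growth}. That lemma gives
\[
\int_{|x|\ge2^i}\jb x^{-N}d\mu_s\le2^{N-i\varepsilon}\M(B_s)\quad(i\ge0),\qquad\M(B_s)\ge s^{N-\varepsilon}.
\]
Here $\M(B_s)$ is computed for $\mu$, and it equals $\M(B_1)$ computed for $\mu_s$. By \eqref{e.inner} and \eqref{e.outer}, the integral in \eqref{e.N4} is at most
\[
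C\,\M(B_s)\left(\sum_{i\ge0}2^{-i\varepsilon}\big(2^{2\alpha(i+1)}-1\big)^{p-1}+\omega_j^{1-p}s^\varepsilon\right).
\]
The sum tends to zero with $\alpha$, and the last term is at most $r_0^\varepsilon$ if $\alpha(p-1)\le\varepsilon$. So \eqref{e.N4} holds when $\alpha$ and $r_0$ are small.

\smallskip
\emph{(C) implies (B).} We use (C) only for $\Lambda=2$. By the invariance of (C), it suffices to bound
\[
\tau=\int_{|x|\ge3}|x|^{-N}d\mu
\]
by a multiple of $\mu(B_3)$ which depends only on $n,p,\delta$ and the constants in (C). Assume that $\tau>0$. As $\mu$ has no atoms, $\R^n\setminus B_3$ is the disjoint union of two Borel sets $E_+$ and $E_-$, each of which contributes $\tau/2$ to this integral.

Let $a(x,y)=2$ if $x\in E_+$ and $y_1>0$, or if $x\in E_-$ and $y_1<0$. Let $a=1$ otherwise. The function $f=\chi_{E_+}-\chi_{E_-}$ has $J_{B_2}(f)<\infty$. Let $u$ be the solution in $B_2$ given by Lemma \ref{l.exist}.

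For $|x|\ge3$ and small $y$ we have $|x-y|^{-N}=|x|^{-N}(1+O(|y|))$. Hence there are structural constants $t_0,\rho_0\in(0,\frac15)$ such that
\begin{align*}
\int_{|x|\ge3}g\big(u(x)-t_0\big)K(x,y)\,d\mu(x)
&\ge\frac\tau2\Big(2(1-t_0)^{p-1}(1-C|y|)-(1+t_0)^{p-1}(1+C|y|)\Big)\ge\frac\tau4
\end{align*}
whenever $y_1>0$ and $|y|\le5\rho_0$. Let $\rho\le\rho_0$, and rescale the ball $B(3\rho e_1,\rho)$ to $B_1$ without changing masses. The rescaled subsolution $-u$ satisfies
\[
S(-t_0)\ge\tfrac14\rho^N\tau-C\mu(B_3).
\]
Suppose that $\mu(B_3)\le c_0\rho^N\tau$, with a small structural $c_0$. Since $|u|\le1$, Lemma \ref{l.DG} applies with $h=t_0/2$, and it gives $u\ge t_0/2$ in $B(3\rho e_1,\rho)$. In the same way, $u\le-t_0/2$ in $B(-3\rho e_1,\rho)$. Thus $\osc_{B_{4\rho}}u\ge t_0$. This contradicts (C) once $\rho$ is fixed small enough, depending on the constants in (C). Hence $\mu(B_3)>c_0\rho^N\tau$ for that $\rho$.
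\qed

\subsection{Two examples}\label{s.examples}

In both examples $a=1$.

\begin{proof}[Proof of Remark \ref{r.delta}]
Fix $0<\varepsilon<\frac14$ and let $d\mu=\chi_{\{|x_1|>\varepsilon\}}\,dx$. Let $f$ be the truncation of $2x_1/\varepsilon$ at $\pm1$. If $|x_1|>\varepsilon$ and $f(x)\ne f(y)$, then $|x-y|\ge\varepsilon/2$. Hence $J_{B_1}(f)\le C(n,p,\varepsilon)$ for all $\delta\in[\frac12,1)$. Let $u_\delta$ be the solution in $B_1$ given by Lemma \ref{l.exist}.

Consider the cube $Q=(\varepsilon,\varepsilon+4)\times(-2,2)^{n-1}$. On $Q\setminus B_1$ we have $u_\delta=1$, so the double integral in \eqref{e.BBM} is at most $J_{B_1}(f)$. By \eqref{e.BBM}, $u_\delta\to1$ in $L^1(Q)$ as $\delta\to1$. Likewise $u_\delta\to-1$ on the reflected cube. Therefore $\osc_{B_{2\varepsilon}}u_\delta\to2$, while $T(u_\delta;B_{1/2})\le C(n,p)$. Since $\varepsilon$ is arbitrary, \eqref{e.holder} cannot hold with constants independent of $\mu$ and $\delta$.
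\end{proof}

\begin{proof}[Proof of Remark \ref{r.harnack}]
Let $\mu$ consist of a unit mass at the origin and a mass $M\ge1$ at a point $z$ with $|z|=3$. Define
\[
u(y)=\Big(1+\big(M|y|^N|y-z|^{-N}\big)^{\frac1{p-1}}\Big)^{-1},\qquad y\in B_2 .
\]
Let $u(z)=0$, and let $u=b$ at the remaining points. In $B_2$ we have
\[
g\big(1-u(y)\big)|y|^{-N}=Mg\big(u(y)\big)|y-z|^{-N},
\]
and in particular the left-hand side is bounded. So $u\in V(B_2)$, and we can choose $b>1$ such that $\int_{\R^n}g(1-u)|y|^{-N}dy=0$. These two identities give $\E(u,\phi)=0$ for every test function. Thus $u$ is a non-negative solution in $B_2$. It has $\sup_{B_1}u=1$ and $\inf_{B_1}u\le CM^{-1/(p-1)}$, while $\Theta(B_1)=1+4^{-N}M$.
\end{proof}

\end{document}
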